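# Homogeneity of free groups from Whitehead's lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the theorem of Perin–Sklinos and Ould Houcine that finite tuples with the same first-order type in a free group differ by an automorphism. All ranks are treated at once. The proof rests on Whitehead's lemma, a count in the Cayley tree, and the mod 2 homology of finite covers. It uses no real trees, limit groups, JSJ theory or hyperbolic towers.

## 1. Introduction

Much of the model theory of free groups has been obtained with the geometric machinery built to solve Tarski's problem [Sel06, KM06]. Our purpose is to show that homogeneity can be proved without it.

The *type* of a tuple in a group, over a subset $B$, is the set of first-order formulas with parameters in $B$ that the tuple satisfies. When $B$ is not mentioned, it is empty. A group is *strongly $\aleph_0$-homogeneous* if any two finite tuples of the same type lie in one orbit of its automorphism group. Nies [Nie03] established this for the free group of rank 2. The following theorems are due to Perin and Sklinos [PS12] and, independently in finite rank, to Ould Houcine [OH11].

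**Theorem 1.1.** *Every non-abelian free group, of finite or infinite rank, is strongly $\aleph_0$-homogeneous.*

**Theorem 1.2.** *Let $F$ be a free group of finite rank and let $B\subseteq F$. If two finite tuples have the same type over $B$, then an automorphism of $F$ fixing $B$ pointwise takes one to the other.*

The proof in [PS12] combines relative JSJ decompositions, Rips theory and the shortening argument, a chain condition for limit groups, and Perin's results on preretractions and towers [Per11]. In infinite rank it also uses the solution of Tarski's problem. The proof in [OH11] builds on the description of the elementary subgroups of free groups in [Sel06, KM06, Per11]. Guirardel, Levitt and Sklinos [GLS20] shorten the treatment of preretractions and derive homogeneity from a general theorem on towers. Nies needed only existential formulas, but these do not suffice in rank at least 3 [KN20].

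We keep the logical outline of [PS12]. Let $U$ be the smallest free factor containing the first tuple. One looks for a definable equivalence relation on homomorphisms $U\to F$ with two properties:

1. Among homomorphisms with prescribed values on the tuple, every class contains one that is injective or kills an element of a fixed finite set of non-trivial elements.
2. The class of the inclusion contains only injective maps.

What changes is the construction of the relation and the proofs of both properties. Our only inputs are Stallings graphs, the theorems of Kurosh and M. Hall, the Hopf property, basic topology, and, for Theorem 1.2, Hilbert's basis theorem.

Several ideas are borrowed, although we prove what we use. The walls of Section 3 are a finite version of the cut pairs studied by Cashen and Macura [CM11], from which Cashen [Cas16] constructs relative JSJ decompositions. We organize them using Buneman's trees [Bun71] and a cactus, as in the theory of minimum cuts [DKL76]. Lemma 4.2 is the argument behind Wicks forms [Cul81]; see [KV12] for explicit bounds. Lemma 4.3 is a discrete form of an inequality for systems of isometries with independent generators [GLP94, Gab97].

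Section 2 collects two classical facts. Section 3 builds a 2-complex and defines the relation. Section 4 proves the first property, and Section 5 illustrates its use in an easy case. Section 6 proves the second property, and Section 7 deduces the theorems.

## 2. Filling subgroups

Throughout, $U$ is a free group of finite rank and $F$ is a free group of any rank. A subgroup *fills* $U$ if it lies in no proper free factor of $U$. Every finitely generated subgroup of $F$ fills a free factor of finite rank: take one of least rank containing it.

A *labelled graph* over a basis $S$ of $U$ is a finite connected based graph whose oriented edges carry *letters* from $E=S\cup S^{-1}$, opposite edges having inverse labels. It *represents* the subgroup read along the loops at its base point [Sta83].

### 2.1. The relative co-Hopf property

The next lemma is known (see [OH11]). The finiteness argument is Takahasi's [Tak51].

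**Lemma 2.1.** *Let $H$ be a finitely generated subgroup filling $U$.*

1. *If $g:U\to F$ is injective, every free factor of $F$ containing $g(H)$ contains $g(U)$.*
2. *An injective endomorphism of $U$ fixing $H$ pointwise is surjective.*

*Proof.* (1) By Kurosh's theorem, a free factor of $F$ meets $g(U)$ in a free factor of $g(U)$.

(2) Suppose $H$ fills a finitely generated subgroup $J\le U$. The image of the Stallings graph of $H$ in that of $J$ represents a free factor of $J$ containing $H$, so it represents $J$. A finite graph has finitely many quotients, so there are finitely many such $J$. If $g$ is an injective endomorphism fixing $H$, then $H$ fills every $g^n(U)$. Hence $g^{n+1}(U)=g^n(U)$ for some $n$, and $g(U)=U$ by injectivity. ∎

### 2.2. Whitehead's lemma

Until the end of Section 6, we fix a non-trivial finitely generated subgroup $H$ filling $U$. Among all bases $S$ and all labelled graphs $\Delta$ over $S$ representing $H$, choose a pair with the fewest edges.

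Let $P$ be the vertex set of $\Delta$ and $p_0$ its base point. Let $P_e$ be the set of origins of edges labelled $e$. It is non-empty, since $H$ fills $U$. By minimality $\Delta$ is folded, so following the edges labelled $e$ gives a bijection $p\mapsto pe$ from $P_e$ to $P_{e^{-1}}$.

A set $A\subseteq P$ *splits* the letter $e$ if $P_e$ meets both $A$ and $A^c=P\setminus A$. The following is a form of Whitehead's lemma [Whi36, Ger84].

**Lemma 2.2.** *Every proper non-empty subset of $P$ splits at least two letters.*

*Proof.* Suppose $A$ is a counterexample. If $A$ splits a letter, call it $e$, and pass to the complement if necessary so that $A$ misses $P_{e^{-1}}$. If $A$ splits none, let $e$ label an edge from $A$ to $A^c$. In both cases $A$ meets $P_e$, misses $P_{e^{-1}}$, and splits no letter other than $e$.

Put $t_p=e$ for $p\in A$ and $t_p=1$ otherwise. Replace the label $d$ of each edge from $p$ to $q$ by $t_p^{-1}dt_q$. For $d\in S\setminus\{e^{\pm1}\}$, all edges labelled $d$ receive the same new label $e^{-i}de^j$. These elements form a basis together with $e$. An edge labelled $e$ keeps its label if it starts in $A^c$, and receives the label $1$ if it starts in $A$.

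Contracting the edges labelled $1$ gives a smaller graph representing $t_{p_0}^{-1}Ht_{p_0}$. After conjugating the new basis it represents $H$, contrary to minimality. ∎

## 3. Walls and the surface decomposition

### 3.1. Walls

Let $\xi=(e_i)_{i\in\mathbb Z}$ be a reduced bi-infinite word. A *strip* along $\xi$ is a sequence $(A_i)_{i\in\mathbb Z}$ of subsets of $P$ such that, for all $i$, the set $A_i$ splits no letter other than $e_{i-1}^{-1}$ and $e_i$, and
$$(A_i\cap P_{e_i})\,e_i=A_{i+1}\cap P_{e_i^{-1}}.$$
The terms $A_0$ of the strips along $\xi$ form a Boolean algebra $\mathcal B_\xi$ of subsets of $P$.

**Definition 3.1.** A *wall* is a proper non-empty member of some $\mathcal B_\xi$. Two sets $A,B$ *cross at $e$* if each of the four corners $A\cap B$, $A\cap B^c$, $A^c\cap B$, $A^c\cap B^c$ meets $P_e$. A wall is *simple* if it crosses no wall at any letter.

By Lemma 2.2, each wall in $\mathcal B_\xi$ splits exactly the two letters $e_{-1}^{-1}$ and $e_0$. If a wall $A$ splits $e$, a neighbouring term of its strip is a wall $A'$ with $A'\cap P_{e^{-1}}=(A\cap P_e)e$. We call any such wall a *continuation* of $A$ along $e$. Complements of walls are walls, and complements of simple walls are simple.

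**Lemma 3.2.**

1. *Two walls that cross split the same two letters, and cross at both.*
2. *Continuations of simple walls are simple.*
3. *If $\mathcal B_\xi$ contains a wall, its atoms are simple walls.*

*Proof.* (1) Let $A,B$ cross at $e$, and let $a,b$ be the other letters they respectively split. Each corner splits $a$ or $b$, by Lemma 2.2. If $a\ne b$, then $P_a$ lies on one side of $B$ and $P_b$ lies on one side of $A$. Some corner then misses both, which is impossible. So $a=b$, and every corner meets $P_a$.

(2) Suppose a continuation of $A$ along $e$ crosses a wall $B$. By (1) it does so at $e^{-1}$. Then $A$ crosses a continuation of $B$ along $e^{-1}$.

(3) Let a wall $B_0$ cross the term $A_0$ of a strip along $\xi$. By (1) they cross at $e_0$, so a continuation $B_1$ of $B_0$ along $e_0$ crosses $A_1$. Repeating this in both directions gives a strip $(B_i)$ along $\xi$. Thus $B_0\in\mathcal B_\xi$, so $A_0$ is not an atom. ∎

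A triple $\tau\in P^3$ *lies mostly in* $A$ if at least two of its entries belong to $A$. Let $[\tau]$ be the set of simple walls in which $\tau$ mostly lies. We say that $\tau$ *represents* $[\tau]$. Put
$$[p]=[p,p,p],\qquad V_e=\{[\tau]:\tau\in P_e^3\},\qquad V=\bigcup_{e\in E}V_e,\qquad v_0=[p_0].$$
The next lemma says that nothing is lost by ignoring the walls that are not simple.

**Lemma 3.3.** *Let $A$ be a wall and $v\in V_e\cap V_{e'}$. Suppose that some $\tau\in P_e^3$ representing $v$ lies mostly in $A$. Then so does some $\tau'\in P_{e'}^3$ representing $v$. If $v=[p]$, then moreover $p\in A$.*

*Proof.* Let $A\in\mathcal B_\xi$, and choose $\sigma\in P_{e'}^3$ representing $v$. Suppose that some atom of $\mathcal B_\xi$ belongs to $v$, as is the case when $v=[p]$. Then every triple representing $v$ lies mostly in this atom. The atom is therefore contained in $A$, and both claims follow.

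Otherwise each of $\tau$ and $\sigma$ meets three distinct atoms. So one atom splits $e'$, and hence all do. Choose $\tau'\in P_{e'}^3$ with entries in the same three atoms as $\tau$. It lies mostly in $A$.

If $[\tau']\ne[\sigma]$, some simple wall $B$ contains two entries of $\tau'$ and omits two entries of $\sigma$. Each of these two pairs meets two distinct atoms, so some union of atoms separates both pairs. This union is a wall crossing $B$ at $e'$, a contradiction. ∎

### 3.2. The complex

Fix a letter $e$ and a point $q\in P_e$. The non-empty sets $A\cap P_e$, where $A$ is a simple wall omitting $q$, are pairwise nested or disjoint. Together with $P_e$ they form a tree $Z_e$ under inclusion. Let each $p\in P_e$ *mark* the smallest of these sets containing it.

The edges of $Z_e$ correspond bijectively to the non-trivial bipartitions of $P_e$ induced by simple walls, and unmarked vertices have valence at least 3. Thus every vertex is the median of a triple of marked vertices. Two triples have the same median exactly when they represent the same element of $V_e$. We therefore identify the vertex set of $Z_e$ with $V_e$.

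By Lemma 3.2(2), the map $p\mapsto pe$ matches the bipartitions of $P_e$ with those of $P_{e^{-1}}$. It induces an isomorphism $Z_e\to Z_{e^{-1}}$, written $v\mapsto ve$, with $[p,p',p'']e=[pe,p'e,p''e]$.

Let $W$ be the graph with vertex set $V$ whose edge set is the disjoint union of the edge sets of the trees $Z_e$, $e\in E$.

**Lemma 3.4.** *The graph $W$ is connected and each edge lies on exactly one cycle. Distinct edges of a cycle belong to distinct trees $Z_e$.*

*Proof.* We claim that no proper non-empty set $O\subset V$ has a boundary consisting of at most two edges, all in one tree $Z_e$. For such an $O$, every $V_d$ with $d\neq e$ lies inside or outside $O$. So $\{p:[p]\in O\}$ splits at most one letter. By Lemma 2.2 we may assume it is empty, after replacing $O$ by its complement. Then $O$ misses every $V_d$ with $d\ne e$, and consists of unmarked vertices of $Z_e$. These have valence at least 3, so $O$ has at least three boundary edges. This proves the claim. In particular $W$ is connected and has no separating edge.

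For a simple wall $A$, the set $\{v:A\in v\}$ has exactly two boundary edges, one for each letter split by $A$. Any two vertices are separated by such a set, so no two are joined by three edge-disjoint paths. Hence no edge lies on two cycles. It follows that removing any two edges of a cycle disconnects $W$, and the claim gives the last assertion. ∎

Filling each cycle of $W$ with a disc gives a contractible complex. For each $e\in S$, attach $Z_e\times[0,1]$ to it by $(z,0)\mapsto z$ and $(z,1)\mapsto ze$. Call the result $X$. Let $R$ be the rose with petals $S$. Collapsing the contractible complex and the trees $Z_e\times\{t\}$ gives a homotopy equivalence
$$\pi:X\to R,$$
by which we identify $\pi_1(X,v_0)$ with $U$.

Let $\Gamma\subset X$ be the graph with vertex set $V$ and edges $\{v\}\times[0,1]$. It has an edge labelled $e$ from $v$ to $ve$ for each $v\in V_e$, and it need not be connected.

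Each edge of $W$ is a side of exactly one disc and exactly one square of $X$. Gluing the discs and squares along these sides alone gives a compact surface $\Sigma$, possibly empty or disconnected. Its boundary consists of the remaining sides of the squares and contains all its vertices. Thus

> **(X1)** $X$ is obtained by attaching $\Sigma$ to $\Gamma$ along the whole of $\partial\Sigma$.

The surface collapses onto a graph with one vertex for each disc and one edge for each square. By the last assertion of Lemma 3.4,

> **(X2)** $\pi$ induces an immersion of this graph into $R$.

For example, if $H$ is generated by the commutator of a basis of a free group of rank 2, then $X=\Sigma$ is a one-holed torus and $\Gamma$ is its boundary.

### 3.3. Related homomorphisms

**Definition 3.5.** Homomorphisms $f,g:U\to F$ are *related* if there are elements $t_v\in F$, for $v\in V$, such that $t_{v_0}=1$ and
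$$g(e)=t_v^{-1}f(e)\,t_{ve}\qquad\text{for all } e\in E,\ v\in V_e .$$

This is an equivalence relation. It is expressed by an existential formula $\mathrm{Rel}(\bar x,\bar y)$ in the tuples $\bar x=f(S)$ and $\bar y=g(S)$. The map $p\mapsto[p]$ sends $\Delta$ to $\Gamma$ preserving labels, so *related homomorphisms agree on $H$*.

Fix a basis of $F$, with rose $R_F$. A cellular map $X\to R_F$ inducing $f$ sends the edge from $v$ to $ve$ to $t_v^{-1}f(e)t_{ve}$, where $t_v$ is the image of a path in $W$ from $v_0$ to $v$. Every family $(t_v)$ with $t_{v_0}=1$ arises in this way: send each edge $vw$ of $W$ to $t_v^{-1}t_w$, and note that all 2-cells then have null-homotopic boundary. Consequently, *cellular maps that agree on $\Gamma$ induce related homomorphisms*.

## 4. Factor sets

Fix a homomorphism $\beta:H\to F$. This section proves the following.

**Proposition 4.1.** *There is a finite set $\Phi\subset U\setminus\{1\}$ such that every $f:U\to F$ extending $\beta$ is related to a homomorphism that is injective or kills an element of $\Phi$.*

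We compare two measures of size,
$$|f|=\max_{e\in E}|f(e)|,\qquad \ell(f)=\min_{(t_v),\ t_{v_0}=1}\ \ \max_{e\in E,\ v\in V_e}\big|t_v^{-1}f(e)t_{ve}\big| ,$$
where $|\cdot|$ denotes word length in $F$.

**Lemma 4.2.** *There is $C_1>0$ such that every $f:U\to F$ is related to some $g$ with $|g|\le C_1\ell(f)$.*

*Proof.* Represent $f$ by a cellular map sending the edges of $\Gamma$ to reduced paths of length at most $\ell(f)$. Make it transverse on $\Sigma$ to the midpoints of the petals. Their preimage consists of disjoint arcs and circles, and we keep only the arcs. No arc cuts off a disc without vertices, since the boundary edges read reduced words.

Call two arcs parallel if they cobound a rectangle without vertices. By the usual Euler characteristic count, the number of parallelism classes is at most a constant $M$ depending only on $\Sigma$ and its vertices. Let $w_j$ be the word read across the $j$-th class. Up to inversion it is a subword of the image of a boundary edge, so $|w_j|\le\ell(f)$.

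Keep one arc from each class, and label the $j$-th by a new letter $y_j$. These transversely oriented arcs define a cellular map $\psi$ from $\Sigma$ to the rose with petals $y_1,\dots,y_M$. Under $\psi$ the boundary edges read words of total length at most $2M$. Substituting $w_j$ for $y_j$ in them recovers the original boundary words.

Only finitely many lists of boundary words in the $y_j$ can occur. For each list that occurs, fix one cellular map realizing it, independently of $f$. Use this map in place of $\psi$, and substitute $w_j$ for $y_j$. We obtain a map $X\to R_F$ that is unchanged on $\Gamma$ and sends every edge to a path of length at most a constant times $\ell(f)$. It induces the required $g$. ∎

Let $T$ be the Cayley tree of $F$. Given $f:U\to F$ and a finite subtree $K\subset T$, define a graph $G(f,K)$ as follows. Its vertices are the edges of $K$. An edge labelled $e$ joins $\epsilon$ to $f(e)^{-1}\epsilon$ whenever both lie in $K$, and its opposite is labelled $e^{-1}$.

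Call $f$ *$N$-faithful* if it kills no non-trivial element of length at most $N$ in the basis $S$. Since $F$ acts freely on the edges of $T$, the graph $G(f,K)$ then has no cycle of length at most $N$.

**Lemma 4.3.** *For each $\delta>0$ there is $N$ with the following property. If $f$ is $N$-faithful, and $K$ has $n$ edges and is a union of at most $|P|$ edge-disjoint segments, then $G(f,K)$ has at most $(1+\delta)n$ unoriented edges.*

*Proof.* Number the edges of $K$ consecutively along each segment. For two of the segments $I,I'$, the translation by $f(e)^{-1}$ acts on the numbers of the edges in $I\cap f(e)I'$ by a map $i\mapsto\pm i+c$. At most $d=|E||P|^2$ constants $c$ occur. The vertices within distance $j$ of $i$ therefore have the form $\pm i+\sum m_c\,c$ with $|m_c|\le j$. There are at most $2(2j+1)^d$ of them.

Choose $J$ with $(1+\delta)^J>2(2J+1)^d$, and put $N=2J$. In any non-empty subgraph of $G(f,K)$, consider the balls $B_j$ about a vertex. For some $j<J$ we have $|B_{j+1}|\le(1+\delta)|B_j|$. There are no cycles of length at most $2J$, so the edges meeting $B_j$ form a tree with vertex set $B_{j+1}$. Deleting $B_j$ thus removes at most $(1+\delta)|B_j|$ edges. Repeat until no vertex remains. ∎

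Lemma 2.2 will give valence at least 2 at almost every vertex, while Lemma 4.3 bounds the average valence by $2+2\delta$. Comparing the two yields the main estimate.

**Lemma 4.4.** *For each $\eta>0$ there are $N$ and $C_2$ such that every $N$-faithful $f$ extending $\beta$ satisfies $\ell(f)\le\eta|f|+C_2$.*

*Proof.* Let $\delta>0$, take $N$ from Lemma 4.3, and let $f$ be $N$-faithful and extend $\beta$. Implied constants below depend only on $\Delta$ and $\beta$.

For each $p\in P$, fix a path in $\Delta$ from $p_0$ to $p$, trivial when $p=p_0$, and let $u_p$ be its label. Put $x_p=f(u_p)^{-1}$, a vertex of $T$. Since $u_peu_{pe}^{-1}\in H$, we have
$$d\big(x_p,\,f(e)x_{pe}\big)=\big|\beta(u_peu_{pe}^{-1})\big|=O(1)\qquad(p\in P_e). \tag{1}$$
The subtree $K$ spanned by the $x_p$ is a union of at most $|P|$ edge-disjoint segments, and has $n=O(|f|)$ edges. Put $G=G(f,K)$.

Orient the edges of $T$ invariantly. Let $A(\epsilon)$ be the set of $p$ such that $x_p$ is on the terminal side of $\epsilon$. It is proper and non-empty exactly when $\epsilon$ lies in $K$.

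*Step 1: $A(\epsilon)$ is a wall for all but $O(\delta n+1)$ edges $\epsilon$ of $K$.*

Call $\epsilon$ *exceptional* if it lies on one of the geodesics in (1). There are $O(1)$ exceptional edges. For any other edge $\epsilon$ and any letter $e$,
$$(A(\epsilon)\cap P_e)\,e=A\big(f(e)^{-1}\epsilon\big)\cap P_{e^{-1}}. \tag{2}$$
So each letter split by $A(\epsilon)$ gives an edge of $G$ at $\epsilon$.

Call a vertex $\epsilon$ of $G$ *good* if it is not exceptional and $A(\epsilon)$ splits exactly two letters. By Lemma 2.2, non-exceptional vertices have valence at least 2, and at least 3 unless they are good. The valences sum to at most $2(1+\delta)n$. Hence all but $O(\delta n+1)$ vertices are good.

Put $m=|E|\,2^{|P|}$. As valences are at most $|E|$, for all but $O(\delta n+1)$ vertices $\epsilon$ the whole ball of radius $m$ about $\epsilon$ is good. Starting from such an $\epsilon$ and following the split letters in both directions, (2) gives a finite piece $(A_i,e_i)_{|i|\le m}$ of a strip with $A_0=A(\epsilon)$. A pair $(A_i,e_i)$ repeats among the indices $i\ge0$, and also among the indices $i\le0$. We may therefore continue periodically in both directions, and $A(\epsilon)$ is a wall.

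*Step 2: if $k$ edges of $K$ fail to give walls, then $\ell(f)\le2k+O(1)$.*

For $v\in V_e$, let $Y(v,e)\subseteq K$ be the subtree spanned by the medians of $x_p,x_q,x_r$, over all $(p,q,r)\in P_e^3$ representing $v$. Such a median is on the terminal side of $\epsilon$ exactly when the triple lies mostly in $A(\epsilon)$.

Suppose $A(\epsilon)$ is a wall and $v\in V_e\cap V_{e'}$. By Lemma 3.3, applied to this wall and its complement, $Y(v,e)$ and $Y(v,e')$ meet the same sides of $\epsilon$. Also $Y(v_0,e)$, when defined, lies entirely on the side of $x_{p_0}=1$. For the Hausdorff distance $d_{\mathrm H}$, this gives
$$d_{\mathrm H}\big(Y(v,e),Y(v,e')\big)\le k,\qquad d_{\mathrm H}\big(Y(v_0,e),\{1\}\big)\le k .$$
Medians are 1-Lipschitz in each variable, so (1) gives
$$d_{\mathrm H}\big(Y(v,e),\,f(e)Y(ve,e^{-1})\big)=O(1).$$

The centre $c$ of a finite subtree $Y$ satisfies $\max_{y\in Y}d(x,y)=\operatorname{rad}Y+d(x,c)$ for all $x$. Hence the centres of two subtrees are no farther apart than their Hausdorff distance. Put $t_{v_0}=1$, and for $v\ne v_0$ let $t_v$ be a vertex nearest to the centre of one of the trees $Y(v,e)$. Each $t_v$ is then within $k+1$ of the centres of all the $Y(v,e)$, so
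$$\big|t_v^{-1}f(e)t_{ve}\big|=d\big(t_v,f(e)t_{ve}\big)\le2k+O(1).$$

The two steps give $\ell(f)=O(\delta|f|+1)$. It remains to take $\delta$ small. ∎

*Proof of Proposition 4.1.* Apply Lemma 4.4 with $\eta=1/(2C_1)$. Up to permuting the basis of $F$, there are finitely many $g:U\to F$ with $|g|\le2C_1C_2$, so these have finitely many kernels. Let $\Phi$ consist of one non-trivial element from each non-trivial such kernel, together with all non-trivial elements of length at most $N$.

Given $f$, choose $g$ related to it with $|g|$ minimal. Then $g$ extends $\beta$. Suppose it kills no element of $\Phi$. It is then $N$-faithful, so minimality and Lemmas 4.2 and 4.4 give
$$|g|\le C_1\ell(g)\le\tfrac12|g|+C_1C_2 .$$
Thus $|g|\le2C_1C_2$, and $g$ is injective by the choice of $\Phi$. ∎

## 5. A special case

This section is an illustration and is not used later. Suppose there are no walls. Then $V$ is a point, and related homomorphisms are equal.

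Assume $U\le F$, let $\bar a$ generate $H$, and let $\bar b$ have the same type as $\bar a$ in $F$. Take $\beta$ with $\beta(\bar a)=\bar b$, and write elements of $U$ as words in $S$. The formula
$$\exists\bar x\ \Big(\bar a(\bar x)=\bar z\ \wedge\ \bigwedge_{w\in\Phi}w(\bar x)\ne1\Big)$$
holds of $\bar a$, hence of $\bar b$. By Proposition 4.1, a witness for $\bar b$ defines an embedding $U\to F$ taking $\bar a$ to $\bar b$.

When there are walls, the formula must also quantify over the homomorphisms related to the witness. The next section shows that it still holds of $\bar a$.

## 6. Endomorphisms related to the identity

**Proposition 6.1.** *Every endomorphism $h$ of $U$ related to the identity is injective.*

*Proof.* Homology has coefficients in $\mathbb Z/2$. By Section 3.3, $h$ is induced by a map $\phi:X\to R$ that equals $\pi$ on $\Gamma$. We compare the pullbacks by $\pi$ and $\phi$ of one finite cover of $R$.

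*The cover.* By M. Hall's theorem [Sta83], an immersion of a finite connected graph into $R$ is an embedding into a finite connected cover followed by the covering map. Apply this to each component of the graph in (X2), and let $n\ge2$ bound the degrees of these covers. Let $U_0$ be the intersection of the kernels of all homomorphisms from $U$ to the symmetric group of degree $n$. Then $Q=U/U_0$ is finite, $Q$ surjects onto $\mathrm H_1(U)$, and $h(U_0)\le U_0$.

Let $\hat R\to R$ be the regular cover with group $Q$. Let $X_\pi$ and $X_\phi$ be its pullbacks to $X$, and let $\Sigma_\pi$ and $\Sigma_\phi$ be the corresponding covers of $\Sigma$. Over $\Gamma$ the two pullbacks give the same graph $\hat\Gamma$, with the same map to $\hat R$.

The cover $\hat R$ factors through each of the covers given by Hall's theorem. So each component of the graph in (X2) has a component of its pullback embedded in $\hat R$. By regularity, all components of its pullback embed. Therefore
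$$\mathrm H_1(\Sigma')\to \mathrm H_1(\hat R)\ \text{ is injective for every component }\Sigma'\text{ of }\Sigma_\pi. \tag{3}$$

*Two kernels.* Let $L_\pi$ and $L_\phi$ be the kernels of the maps from $\mathrm H_1(\hat\Gamma)$ to $\mathrm H_1(X_\pi)$ and $\mathrm H_1(X_\phi)$. Since $X_\pi\to\hat R$ is a homotopy equivalence, $L_\pi$ is the kernel of $\mathrm H_1(\hat\Gamma)\to\mathrm H_1(\hat R)$. This map factors through $\mathrm H_1(X_\phi)$, so $L_\phi\subseteq L_\pi$.

Both pullbacks are homotopy equivalent to graphs, so have $\mathrm H_2=0$. By (X1) and the exact sequence of a pair, $\dim L_\pi$ and $\dim L_\phi$ are the numbers of components of $\Sigma_\pi$ and $\Sigma_\phi$.

Consider a component of $\Sigma$, and let $J$ be the image of its fundamental group in $Q$ under $\pi$. It has $[Q:J]$ components above it in $\Sigma_\pi$. It has $[Q:\bar h(J)]$ above it in $\Sigma_\phi$, where $\bar h$ is the endomorphism of $Q$ induced by $h$. As $|\bar h(J)|\le|J|$, we get $\dim L_\phi\ge\dim L_\pi$. Hence $L_\phi=L_\pi$.

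*Connectedness.* Suppose $X_\phi$ is disconnected. Dividing it into two non-empty unions of components gives a partition $\hat\Gamma=\Gamma_1\sqcup\Gamma_2$ into non-empty parts. The space $L_\phi=L_\pi$ is the direct sum of its intersections with $\mathrm H_1(\Gamma_1)$ and $\mathrm H_1(\Gamma_2)$.

Since $X_\pi$ is connected, some component $\Sigma'$ of $\Sigma_\pi$ has boundary circles attached to both parts. The sum of all its boundary circles lies in $L_\pi$. So does the sum of those attached to $\Gamma_1$, which therefore vanishes in $\mathrm H_1(\hat R)$. But a proper non-empty set of boundary circles of a compact connected surface has non-zero sum in its homology. This contradicts (3).

Thus $X_\phi$ is connected, which means that $h(U)$ maps onto $Q$. It then maps onto $\mathrm H_1(U)$, so the free group $h(U)$ has the same rank as $U$. By the Hopf property, $h$ is injective. ∎

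## 7. Proof of homogeneity

### 7.1. Free groups of any rank

**Proposition 7.1.** *Let $F'$ and $F$ be free groups. Suppose a finite tuple $\bar a$ has the same type in $F'$ as $\bar b$ has in $F$. Let $U$ be a free factor of $F'$ of finite rank filled by $H=\langle\bar a\rangle$. Then there is an embedding $U\to F$ taking $\bar a$ to $\bar b$.*

*Proof.* We may assume $H\ne1$. The tuples satisfy the same equations, so $\bar a\mapsto\bar b$ defines a homomorphism $\beta:H\to F$. Take $\Phi$ from Proposition 4.1, write elements of $U$ as words in $S$, and consider the parameter-free formula
$$\theta(\bar z):\qquad \exists\bar x\ \Big[\ \bar a(\bar x)=\bar z\ \wedge\ \forall\bar y\ \Big(\mathrm{Rel}(\bar x,\bar y)\rightarrow\bigwedge_{w\in\Phi}w(\bar y)\ne1\Big)\Big].$$

If $g:U\to F'$ is related to the inclusion, its composite with a retraction $F'\to U$ is related to the identity. So $g$ is injective by Proposition 6.1. Hence $F'\models\theta(\bar a)$, with witness $\bar x=S$.

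It follows that $F\models\theta(\bar b)$. A witness defines a homomorphism $f:U\to F$ extending $\beta$, such that no homomorphism related to $f$ kills an element of $\Phi$. By Proposition 4.1, one of these related homomorphisms is injective. It agrees with $f$ on $H$, so it takes $\bar a$ to $\bar b$. ∎

*Proof of Theorem 1.1.* Let $\bar a$ and $\bar b$ have the same type in $F$. Let $U$ and $U'$ be free factors of finite rank filled by $\langle\bar a\rangle$ and $\langle\bar b\rangle$. Proposition 7.1 and Lemma 2.1(1) give embeddings $g:U\to U'$ and $g':U'\to U$ with $g(\bar a)=\bar b$ and $g'(\bar b)=\bar a$.

By Lemma 2.1(2), the composite $gg'$ is onto $U'$, so $g$ is an isomorphism. Free complements of $U$ and $U'$ in $F$ therefore have equal rank, and $g$ extends to an automorphism of $F$. ∎

### 7.2. Parameters

*Proof of Theorem 1.2.* We use the standard argument that free groups are equationally noetherian [Gub86]. Embed $F$ in $\mathrm{SL}_2(\mathbb Z)$. For $b\in B$, the condition that an endomorphism of $F$ fixes $b$ is a system of polynomial equations in the matrix entries of the images of a basis. By Hilbert's basis theorem, there is a finite tuple $\bar c$ from $B$ such that every endomorphism fixing $\bar c$ fixes $B$ pointwise.

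If $\bar a$ and $\bar a'$ have the same type over $B$, then $(\bar a,\bar c)$ and $(\bar a',\bar c)$ have the same type. Apply Theorem 1.1, whose proof is also valid for abelian $F$, to these two tuples. ∎
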